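\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leb}{\mathsf{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Av}{Av}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
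\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{\sc Example}

\begin{document}

\title[Commutant lifting for commuting isometries]{Sarason's commutant lifting theorem for commuting isometries: a characterization and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A20, 47A13, 47A68, 47B35, 30H10}
\keywords{Commutant lifting theorem, isometric dilation, commuting isometries, Brehmer positivity, Wiener--Hopf factorization.}

\begin{abstract}
We characterize the tuples of commuting isometries for which Sarason's commutant lifting theorem holds on every co-invariant subspace. For an arbitrary tuple, the best constant in the lifting theorem equals the best constant in an approximate Wiener--Hopf factorization of positive linear pencils. For the regular dilation of a Brehmer $n$-tuple we compute this constant. It is finite precisely when the pairwise defect operators vanish, and it is then one of $1,\sqrt2,\dots,\sqrt n$, according to the overlap of certain spectral measures. This contains the lifting theorem of Das and Panja and shows exactly how far their purity hypothesis can be relaxed. The hypothesis cannot be dropped from their lifting theorem or from their dilation theorem. For BCL tuples of finite multiplicity, norm preserving lifting holds exactly for direct sums of disjoint embedded discs.
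\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T_1,\dots,T_n)$ be commuting contractions on a Hilbert space $\clh$. A tuple $V=(V_1,\dots,V_n)$ of commuting isometries on $\clk\supseteq\clh$ is an \emph{isometric dilation} of $T$ if $T^\alpha=P_\clh V^\alpha|_\clh$ for all $\alpha\in\Z_+^n$. It is an \emph{isometric co-extension} if $V_i^*|_\clh=T_i^*$ for all $i$. In the latter case, a \emph{lift} of an operator $X$ in the commutant $\{T\}'$ is an operator $Y\in\{V\}'$ with $Y^*|_\clh=X^*$. For $n=1$, the theorem of Sarason \cite{Sar} and of Sz.-Nagy and Foias \cite{NF} provides a lift with $\|Y\|=\|X\|$. That theorem is closely tied to And\^o's dilation of commuting pairs \cite{And}, and in general both break down once another operator is added \cite{Par}. M\"uller \cite{Mul} showed that lifting fails even for regular dilations. For such dilations, sufficient conditions on $X$ are given in \cite{GS,Tom}. On the Hardy space of the polydisc, criteria for a given $X$ to lift are given in \cite{BLTT} (for Schur--Agler symbols) and in \cite{DS}.

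Das and Panja \cite{DP} asked for a class of tuples in which \emph{every} $X$ lifts with the same norm, and they found one. Write
\[
\Delta_T^{ij}=I-T_iT_i^*-T_jT_j^*+T_iT_jT_i^*T_j^*\qquad(i\ne j).
\]
Their class $\mathfrak B_0^n(\clh)$ consists of the tuples for which all the $\Delta_T^{ij}$ vanish and the product $T_1\cdots T_n$ is pure, that is, the powers of its adjoint tend strongly to $0$. They proved that such a tuple has a doubly commuting isometric co-extension to which $\{T\}'$ lifts with preservation of norm. They deduced that $(T,X)$ has an isometric dilation for every contraction $X\in\{T\}'$. Their class is closed under direct sums and under compression to co-invariant subspaces, and this suggests the following problem.

\smallskip
\textit{For which tuples of commuting isometries does the commutant lifting theorem hold on all co-invariant subspaces, and what is the best constant when the norm cannot be preserved?}
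\smallskip

To make this precise, put $V^{(\infty)}=V\otimes I_{\ell^2}$. The \emph{lifting constant} $\kappa(V)\in[1,\infty]$ is the least $c$ with the following property: whenever $V^{(\infty)}$ is a co-extension of a tuple $T$, every $X\in\{T\}'$ has a lift of norm at most $c\|X\|$. We call $V$ a \emph{Sarason tuple} if $\kappa(V)=1$. Proposition~\ref{hereditary} shows that Sarason tuples account for every answer to the question of Das and Panja that has the two closure properties above.

A \emph{positive pencil} of size $m$ is a function $L(z)=A_0+\sum_i(z_iA_i+\bar z_iA_i^*)$, with $A_i\in M_m(\C)$, that is positive definite at every point of $\T^n$. The operator
\[
L(V)=A_0\otimes I+\sum_{i=1}^n(A_i\otimes V_i+A_i^*\otimes V_i^*)
\]
on $\clk^m$ is then positive and invertible. Let $\clc_m(V)$ be the weak$^*$ closure of the convex cone
\[
\{\Phi(V)\Phi(V)^*:\ \Phi\text{ is a matrix with $m$ rows over }\C[z_1,\dots,z_n]\}.
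\]
Operators on $\clk$ are understood to act coordinatewise on $\clk^m$. Our first result places no restriction on $V$.

\begin{Theorem}\label{A}
Let $V$ be an $n$-tuple of commuting isometries and let $c\geq1$.
\begin{enumerate}
\item[(i)] Suppose that $V$ is a co-extension of $T$ on $\clh$. Then $X\in\{T\}'$ has a lift of norm at most $c$ if and only if $XK_LX^*\le c^2K_L$ for every positive pencil $L$, of any size $m$, where $K_L=P_{\clh^m}L(V)^{-1}|_{\clh^m}$.
\item[(ii)] We have $\kappa(V)\le c$ if and only if for every positive pencil $L$, of any size $m$, there is $C\in\clc_m(V)$ with
\[
L(V)^{-1}\le C\le c^2L(V)^{-1}.
\]
\end{enumerate}
In particular, $V$ is a Sarason tuple if and only if $L(V)^{-1}\in\clc_m(V)$ for every $L$.
\end{Theorem}

This is proved in Section~\ref{Sec3}. For the unilateral shift, the last condition follows from the Wiener--Hopf factorization of $L$. Thus Sarason's theorem holds in several variables exactly when that factorization survives in an approximate form.

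Next we compute $\kappa$ in the setting of \cite{DP}. A Brehmer tuple $T$ (see Section~\ref{Sec2}) has a unique minimal doubly commuting isometric co-extension $V$. If all the $\Delta_T^{ij}$ vanish, then $\clk=\clk_0\oplus\clk_1\oplus\dots\oplus\clk_n$, where $V_i$ is a shift on $\clk_i$ and is unitary on the other summands. Let $\mu_j$ be a scalar spectral measure, on $\T^n$, of the minimal unitary extension of $V|_{\clk_j}$. Let $d(V)$ be the largest cardinality of a set $F\subseteq\{1,\dots,n\}$ such that some non-zero positive measure is absolutely continuous with respect to $\mu_0$ and to every $\mu_j$, $j\in F$. We put $d(V)=0$ if $\clk_0=\{0\}$.

\begin{Theorem}\label{B}
Let $T$ be a Brehmer $n$-tuple, $n\ge2$, with minimal doubly commuting isometric co-extension $V$. If $\Delta_T^{ij}\ne0$ for some $i\ne j$, then $\kappa(V)=\infty$. Otherwise
\[
\kappa(V)=\sqrt{\max\{1,d(V)\}}\le\sqrt n .
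\]
In the second case, $\kappa(V)=1$ if $T_1\cdots T_n$ is pure, and also if $I-T_jT_j^*$ has finite rank for all but at most one $j$.
\end{Theorem}

This is proved in Section~\ref{Sec4}. The theorem of Das and Panja is the case $\clk_0=\{0\}$. The formula shows that their condition on the defects is necessary even for lifting up to a constant, and that the exact substitute for purity is $d(V)\le1$. Their dilation theorem extends in the same way.

\begin{Theorem}\label{C}
Let $V$ be an isometric co-extension of $T$ and let $X\in\{T\}'$ satisfy $\|X\|\le1/\kappa(V)$. Then $(T,X)$ has an isometric dilation. In particular, this holds if all the $\Delta_T^{ij}$ vanish and $\|X\|\le1/\sqrt n$. For every $n\geq2$, the number $1/\sqrt n$ is the best possible.
\end{Theorem}

See Corollary~\ref{dilation} and Example~\ref{sharp}. Finally, we leave the doubly commuting setting. A \emph{BCL tuple of finite multiplicity} is a tuple of commuting isometries whose product is a unilateral shift of finite multiplicity \cite{BCL}. By an \emph{embedded disc} we mean an injective map $\theta=(\theta_1,\dots,\theta_n)$ on the open disc $\D$ such that $\theta'$ never vanishes and each $\theta_i$ is a finite Blaschke product, possibly constant. We write $S$ for the shift on $H^2(\D)$.

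\begin{Theorem}\label{D}
A BCL tuple of finite multiplicity is a Sarason tuple if and only if it is unitarily equivalent to a finite direct sum of tuples $\theta(S)=(\theta_1(S),\dots,\theta_n(S))$, where the maps $\theta$ are embedded discs, any two of which are equal or have disjoint images.
\end{Theorem}

This is proved in Section~\ref{Sec5}. Outside the two families in Theorems~\ref{B} and~\ref{D} we have the criterion of Theorem~\ref{A}, but we do not obtain a list of models.

The proofs owe several ideas to earlier work. Combining Sarason's duality argument with a family of weighted spaces goes back to Abrahamse \cite{Abr}, and was developed for algebras of functions and dual algebras in \cite{CLW,McC,TW,DH}. Theorem~\ref{A}(i) is a result of this type for the whole commutant of an arbitrary isometric tuple. Part (ii) uses a cone separation argument in the manner of Agler, and plays the role that the McCullough--Quiggin theorem plays for reproducing kernels (see \cite{AM} for both). The splitting that begins our proof of the upper bound in Theorem~\ref{B} is a form of the decomposition of $I-XX^*$ in \cite{DP}. For irreducible tuples, Theorem~\ref{D} is close to Hartz's characterization of $H^2(\D)$ among complete Pick spaces \cite{Har} (see also \cite{Koj}), and its proof uses a partially isometric multiplier as in \cite{MT}.

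Section~\ref{Sec2} collects the tools. Sections~\ref{Sec3}, \ref{Sec4} and~\ref{Sec5} treat arbitrary tuples, Brehmer tuples and BCL tuples, in that order. Section~\ref{Sec6} contains examples.

\section{Preparatory results}\label{Sec2}

Hilbert spaces are complex and separable, and $\leb$ is normalized Lebesgue measure on $\T$. Throughout, $V$ is an $n$-tuple of commuting isometries on $\clk\neq\{0\}$.

\subsection{\textbf{Isometric dilation}}
A closed subspace is \emph{co-invariant} if it is invariant under every $V_i^*$. A co-extension $V$ of $T$ is \emph{minimal} if $\clk=\bigvee_\alpha V^\alpha\clh$. Restricting an isometric dilation to $\bigvee_\alpha V^\alpha\clh$ gives a minimal co-extension. We write $U$, acting on $\cll\supseteq\clk$, for the minimal unitary extension of $V$. An operator $Y$ intertwining two isometric tuples extends, with the same norm, to an intertwiner of their minimal unitary extensions, by $U^{*\alpha}x\mapsto U^{*\alpha}Yx$.

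We call $T$ a \emph{Brehmer tuple} if
\[
\sum_{F'\subseteq F}(-1)^{|F'|}T_{F'}T_{F'}^*\ge0\qquad(F\subseteq\{1,\dots,n\}),
\]
where $T_{F'}=\prod_{i\in F'}T_i$. This holds if all the $\Delta_T^{ij}$ vanish \cite[Lemma 2.1]{DP}. A tuple is a Brehmer tuple if and only if it has a minimal isometric co-extension that is doubly commuting ($V_i^*V_j=V_jV_i^*$ for $i\ne j$), and this co-extension is unique up to unitary equivalence. See \cite{GS,Tim}, or \cite[Section 2]{DR}.

Call a bounded operator $A:\clq\to\clk$ \emph{admissible} for $V$ if $\clq$ is co-invariant and $AV_i^*q=V_i^*Aq$ for all $q\in\clq$ and all $i$. We use the classical lifting theorem in the following form.

\begin{Theorem}[{\cite[Chapter II, Theorem 2.3]{NF}}]\label{classical}
An operator that is admissible for a single isometry $W$ on $\clk$ extends, with the same norm, to an operator on $\clk$ that commutes with $W^*$.
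\end{Theorem}

\subsection{\textbf{The lifting constant}}
A finite lifting constant is attained, by weak$^*$ compactness.

\begin{Lemma}\label{reform}
\textup{(i)} We have $\kappa(V)\le c$ if and only if every contraction $A:\clq\to\clk\otimes\ell^2$ that is admissible for $V^{(\infty)}$ equals $Y^*|_\clq$ for some $Y\in\{V^{(\infty)}\}'$ with $\|Y\|\le c$.

\textup{(ii)} Suppose that $\kappa(V)<\infty$. Let $V'$ on $\clk'$ and $V''$ on $\clk''$ each be unitarily equivalent to a direct summand of $V^{(\infty)}$. Let $\clq\subseteq\clk''$ be co-invariant, and let $Z:\clk'\to\clq$ satisfy $ZV_i'=P_\clq V_i''Z$ for all $i$. Then $Z=P_\clq Y$ for some $Y:\clk'\to\clk''$ with $YV_i'=V_i''Y$ and $\|Y\|\le\kappa(V)\|Z\|$. In particular, $\kappa(V')\le\kappa(V)$.
\end{Lemma}

\begin{proof}
If $X$ commutes with the compression of $V^{(\infty)}$ to $\clq$, then $X^*$ is admissible. This gives one half of (i). Conversely, given $A$, define $X$ on $\clq\oplus(\clk\otimes\ell^2)$ by $X^*(q,x)=(0,Aq)$. It commutes with the compression of $V^{(\infty)}\oplus V^{(\infty)}\cong V^{(\infty)}$ to this space, and an off-diagonal entry of a lift of $X$ is the required $Y$. For (ii), apply (i) to $Z^*$ and compress to the two summands.
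\end{proof}

\begin{Lemma}\label{oneshift}
If all but at most one of the $V_i$ are unitary, then $V$ is a Sarason tuple.
\end{Lemma}

\begin{proof}
Replace $V$ by $V^{(\infty)}$, and suppose that $W=V_2\cdots V_n$ is unitary. Let $A:\clq\to\clk$ be an admissible contraction. The spaces $W^r\clq$ increase with $r$, and $W^rq\mapsto W^rAq$ consistently defines an admissible contraction $\tilde A$ on the closure of their union. That space is co-invariant and $W$-invariant. Hence it reduces $V_2,\dots,V_n$, and $\tilde A$ commutes with these unitaries. The contractions on $\clk$ that extend $\tilde A$ and commute with $V_1^*$ form a weak$^*$ compact convex set, which is non-empty by Theorem~\ref{classical}. The commuting maps $B\mapsto V_iBV_i^*$, $i\ge2$, preserve this set. By the Markov--Kakutani theorem they have a common fixed point, which is the required extension.
\end{proof}

\begin{Proposition}\label{hereditary}
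Let $\mathfrak F$ be a class of $n$-tuples of commuting contractions that is closed under unitary equivalence, countable direct sums and compression to co-invariant subspaces. Suppose that each $T\in\mathfrak F$ has a minimal isometric co-extension in $\mathfrak F$ to which $\{T\}'$ lifts with preservation of norm. Then all isometric tuples in $\mathfrak F$ are Sarason tuples.
\end{Proposition}

\begin{proof}
Let $V\in\mathfrak F$ be isometric, and replace it by $V^{(\infty)}$. Let $T$ be its compression to a co-invariant subspace $\clq$, and let $X\in\{T\}'$. Since $V$ is isometric, the co-extension of $T\oplus V$ given by the hypothesis has the form $V'\oplus V$, where $V'$ on $\clk'$ is a minimal co-extension of $T$. Lift the operators $(q,x)\mapsto(P_\clq x,0)$ and $(q,x)\mapsto(XP_\clq x,0)$. Their corners are intertwiners $J,Y':\clk\to\clk'$ with $\|J\|\le1$, $\|Y'\|\le\|X\|$, $J^*q=q$ and $Y'^*q=X^*q$ for $q\in\clq$. It follows that $Jq=q$ and $JV^\alpha q=V'^\alpha q$. As $J$ is a contraction that preserves the norm of $V^\alpha q$, we get $J^*V'^\alpha q=V^\alpha q$. By minimality $J^*$ intertwines $V'$ with $V$, so $J^*Y'$ is a lift of $X$.
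\end{proof}

\subsection{\textbf{Matrix weights}}
A \emph{weight} of size $m$ is a continuous function $w$ on $\T^n$ with positive definite values in $M_m(\C)$. We put $w(V)=P_{\clk^m}w(U)|_{\clk^m}$. This operator is positive and invertible, and for pencils the notation agrees with that of the introduction.

\begin{Lemma}\label{linearize}
Let $w$ be a weight of size $m$. Then $w(V)^{-1}$ lies in the strong closure of the set of compressions to the first $m$ coordinates of the operators $L(V)^{-1}$, where $L$ is a positive pencil of size at least $m$.
\end{Lemma}

\begin{proof}
Let $\Omega=\{0,\dots,N-1\}^n$, with $0$ listed first, and let $v(z)$ be the column $(z^\alpha I_m)_{\alpha\in\Omega}$. The constant matrix $R=N^{-n}\int vwv^*\,d\leb^n$ is positive definite, and $v^*Rv$ is a Fej\'er mean of $w$. These means converge uniformly, so we may assume that $w=v^*Rv$. Then $w(V)=J^*RJ$, where $Jx=(V^\alpha x)_{\alpha\in\Omega}$. Define $D\geq0$ on $(\clk^m)^\Omega$ by
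\[
\la Dy,y\ra=\sum_{i=1}^n\ \sum_{\alpha,\,\alpha+e_i\in\Omega}\|y_{\alpha+e_i}-V_iy_\alpha\|^2 .
\]
Then $\ker D=\ran J$. Since $V_i^*V_i=I$, for $t>0$ we have $R+tD=L_t(V)$, where $L_t$ is a pencil with $L_t\ge R$ on $\T^n$. As $t\to\infty$, the operator $(I+tR^{-1/2}DR^{-1/2})^{-1}$ converges strongly to the projection onto $R^{1/2}\ran J$, which is $R^{1/2}Jw(V)^{-1}J^*R^{1/2}$. Hence $L_t(V)^{-1}\to Jw(V)^{-1}J^*$ strongly. The corner of the limit at $\alpha=0$ is $w(V)^{-1}$.
\end{proof}

For $x,f\in\cll^m$, let $\omega_{x,f}$ be the normal functional $Z\mapsto\sum_k\la Zx_k,f_k\ra$ on the von Neumann algebra $\{U\}'$. The next lemma is a case of the formulas of Uhlmann \cite{Uhl} and Alberti \cite{Alb} for the transition probability. We include a proof.

\begin{Lemma}\label{fidelity}
With the infimum taken over all weights of size $m$,
\[
\inf_w\big(\la w(U)x,x\ra+\la w(U)^{-1}f,f\ra\big)\le2\|\omega_{x,f}\|.
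\]
\end{Lemma}

\begin{proof}
Diagonalize $U$ on $\cll=\int^\oplus_{\T^n}\cll_\zeta\,d\mu(\zeta)$, with $\mu$ a probability measure. Then $\{U\}'$ consists of the decomposable operators. Regard $x(\zeta)$ and $f(\zeta)$ as operators $\C^m\to\cll_\zeta$, and put $a=x^*x$ and $b=f^*f$. Then
\[
\|\omega_{x,f}\|=\int\|xf^*\|_1\,d\mu=\int\tr(a^{1/2}ba^{1/2})^{1/2}\,d\mu .
\]
The expression to be minimized is $\int\tr(ua+u^{-1}b)\,d\mu$, where $u$ is the transpose of $w$. Let $\tau=1+\tr a+\tr b\in L^1(\mu)$. For $\epsilon>0$ put $a_\epsilon=a+\epsilon\tau I$, $b_\epsilon=b+\epsilon\tau I$ and
\[
M_\epsilon=(a_\epsilon^{1/2}b_\epsilon a_\epsilon^{1/2})^{1/2},\qquad u_\epsilon=a_\epsilon^{-1/2}M_\epsilon a_\epsilon^{-1/2}.
\]
Then $\frac{\epsilon}{1+\epsilon}I\le u_\epsilon\le\frac{1+\epsilon}{\epsilon}I$, so $u_\epsilon$ is an almost everywhere limit of continuous functions with the same bounds. Moreover,
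\[
\tr(u_\epsilon a+u_\epsilon^{-1}b)\le\tr(u_\epsilon a_\epsilon+u_\epsilon^{-1}b_\epsilon)=2\tr M_\epsilon\le2m(1+\epsilon)\tau .
\]
By dominated convergence the infimum is at most $2\int\tr M_\epsilon\,d\mu$, and this tends to $2\|\omega_{x,f}\|$ as $\epsilon\to0$.
\end{proof}

\section{Commutant lifting theorem for commuting isometries}\label{Sec3}

We begin with the lifting of a single operator. Taking $A=X^*$ in the following theorem gives Theorem~\ref{A}(i).

\begin{Theorem}\label{weighted}
Let $A:\clq\to\clk$ be admissible for $V$, and let $c>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A=Y^*|_\clq$ for some $Y\in\{V\}'$ with $\|Y\|\le c$.
\item[(ii)] For every $m$, every weight $w$ of size $m$ and every $q\in\clq^m$,
\begin{equation}\label{test}
\la w(V)^{-1}Aq,Aq\ra\le c^2\la w(V)^{-1}q,q\ra .
\end{equation}
\item[(iii)] The inequality \eqref{test} holds whenever $w$ is a positive pencil.
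\end{enumerate}
\end{Theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma~\ref{linearize}.

Assume (i). The extension of $Y$ to $\cll$ commutes with $w(U)$, so $Y^*w(V)Y\le c^2w(V)$. That is, $\|w(V)^{1/2}Yw(V)^{-1/2}\|\le c$. Taking adjoints gives
\begin{equation}\label{super}
Yw(V)^{-1}Y^*\le c^2w(V)^{-1},
\end{equation}
and (ii) follows.

Assume (ii), and put $\clf=\clq\oplus(\cll\ominus\clk)$. Let $x\in\clk^m$ and $f\in\clf^m$, and put $q=P_{\clk}f\in\clq^m$. For every weight $w$,
\[
\la w(V)^{-1}q,q\ra=\sup_{0\ne y\in\clk^m}\frac{|\la y,f\ra|^2}{\la w(U)y,y\ra}\le\la w(U)^{-1}f,f\ra .
\]
By the Cauchy--Schwarz inequality and \eqref{test},
\[
|\la x,Aq\ra|\le\la w(V)x,x\ra^{1/2}\la w(V)^{-1}Aq,Aq\ra^{1/2}\le\frac c2\big(\la w(U)x,x\ra+\la w(U)^{-1}f,f\ra\big).
\]
Lemma~\ref{fidelity} now gives $|\la x,Aq\ra|\le c\|\omega_{x,f}\|$. As $m$, $x$ and $f$ vary, the functionals $\omega_{x,f}$ form a linear subspace of the predual of $\{U\}'$; sums correspond to concatenation. The estimate shows that $\omega_{x,f}\mapsto\la x,AP_\clk f\ra$ is a well-defined linear functional of norm at most $c$ on this subspace. By the Hahn--Banach theorem there is $Z\in\{U\}'$ with $\|Z\|\le c$ and
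\[
\la Zx,f\ra=\la x,AP_\clk f\ra\qquad(x\in\clk,\ f\in\clf).
\]
Taking $f\perp\clk$ shows that $Z\clk\subseteq\clk$. Taking $f\in\clq$ shows that $Y=Z|_\clk$ satisfies (i).
\end{proof}

The next result passes from lifting to factorization. It is used again in Section~\ref{Sec5}.

\begin{Proposition}\label{separation}
Suppose that $\kappa=\kappa(V)<\infty$. Let $G\ge0$ act on $\clk^m$, and suppose that
\begin{equation}\label{dominant}
Y(G\otimes I_{\ell^2})Y^*\le\|Y\|^2\,G\otimes I_{\ell^2}\qquad(Y\in\{V^{(\infty)}\}').
\end{equation}
Then there is $C\in\clc_m(V)$ with $G\le C\le\kappa^2G$.
\end{Proposition}

\begin{proof}
The operator $G+\epsilon I$ also satisfies \eqref{dominant}. By weak$^*$ compactness we may therefore assume that $G$ is invertible. Suppose that the weak$^*$ compact convex set $\{C:G\le C\le\kappa^2G\}$ misses $\clc_m(V)$. Then there is a self-adjoint trace class operator $\Gamma$ such that $\tr(\Gamma C)$ is negative on that set and non-negative on $\clc_m(V)$. Write $G^{1/2}\Gamma G^{1/2}=\Gamma_+-\Gamma_-$ for the decomposition into positive and negative parts, and let $E$ be the support projection of $\Gamma_+$. Put $\sigma_\pm=G^{-1/2}\Gamma_\pm G^{-1/2}$, so that $\Gamma=\sigma_+-\sigma_-$. Testing on $C=G^{1/2}(\kappa^2E+I-E)G^{1/2}$ gives
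\begin{equation}\label{violate}
\kappa^2\tr(\sigma_+G)<\tr(\sigma_-G).
\end{equation}
Choose $f,g\in(\clk\otimes\ell^2)^m$ such that $\tr(\sigma_+C)=\la(C\otimes I)f,f\ra$ and $\tr(\sigma_-C)=\la(C\otimes I)g,g\ra$ for all operators $C$ on $\clk^m$. Positivity of $\tr(\Gamma\,\cdot)$ on $\clc_m(V)$ gives
\[
\Big\|\sum_kp_k(V^{(\infty)})^*g_k\Big\|\le\Big\|\sum_kp_k(V^{(\infty)})^*f_k\Big\|
\]
for all polynomials $p_1,\dots,p_m$. Hence $f_k\mapsto g_k$ extends to an admissible contraction on the co-invariant subspace generated by $f_1,\dots,f_m$. By Lemma~\ref{reform}, $g=Y^*f$ for some $Y\in\{V^{(\infty)}\}'$ with $\|Y\|\le\kappa$. Now \eqref{dominant} yields $\tr(\sigma_-G)\le\kappa^2\tr(\sigma_+G)$, contrary to \eqref{violate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}\textup{(ii)}]
By \eqref{super}, applied to $V^{(\infty)}$, the operator $G=L(V)^{-1}$ satisfies \eqref{dominant}. So the condition is necessary by Proposition~\ref{separation}.

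Conversely, assume the condition. It passes to $V^{(\infty)}$ on tensoring with the identity, so we may replace $V$ by $V^{(\infty)}$. Let $A:\clq\to\clk$ be an admissible contraction and let $q\in\clq^m$. For a polynomial matrix $\Phi$ with $m$ rows,
\[
\|\Phi(V)^*Aq\|=\|A\Phi(V)^*q\|\le\|\Phi(V)^*q\|.
\]
Therefore $\la CAq,Aq\ra\le\la Cq,q\ra$ for all $C\in\clc_m(V)$. Choosing $C$ between $L(V)^{-1}$ and $c^2L(V)^{-1}$ gives \eqref{test} for $w=L$. Theorem~\ref{weighted} and Lemma~\ref{reform} show that $\kappa(V)\le c$.
\end{proof}

\section{Commutant lifting and isometric dilation for Brehmer tuples}\label{Sec4}

Let $V$ be doubly commuting, and let
\[
E_j=\sum_{r\ge0}V_j^r(I-V_jV_j^*)V_j^{*r}
\]
be the projection onto the shift part of $V_j$. These projections commute with one another and with every $V_i$. Since $\Delta_V^{ij}=(I-V_iV_i^*)(I-V_jV_j^*)$, we have $E_iE_j=0$ if and only if $\Delta_V^{ij}=0$.

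\begin{Proposition}\label{infinite}
If $V$ is doubly commuting and some $\Delta_V^{ij}$ is non-zero, then $\kappa(V)=\infty$.
\end{Proposition}

\begin{proof}
We use the homogeneous test operators of \cite[Section 3]{DS}. By Lemma~\ref{reform} we may restrict $V$ to $\ran E_iE_j$. There $(V_i,V_j)$ is $(M_{z_1},M_{z_2})$ on $H^2(\D^2)\otimes\cle$, with $\cle\neq\{0\}$, and the other entries act on $\cle$. Let $\clq$ be the co-invariant space of $\cle$-valued polynomials of degree at most $N$. Put $p=\sum_{k=0}^Nz_1^kz_2^{N-k}$ and $X=P_\clq M_p|_\clq$. Then $Xf=pf(0)$, so $\|X\|=\sqrt{N+1}$. A lift of $X$ is multiplication by a bounded analytic function $\Psi$ whose homogeneous part of degree $N$ is $pI_\cle$. This part equals $\int\Psi(\zeta z)\bar\zeta^N\,d\leb(\zeta)$, so $\|\Psi\|_\infty\ge\|p\|_\infty=N+1$. Hence $\kappa(V)\ge\sqrt{N+1}$ for all $N$.
\end{proof}

Now suppose that all the $\Delta_V^{ij}$ vanish. Put $E_0=I-\sum_{j\geq1}E_j$ and $\clk_j=\ran E_j$. For $j\ge1$ we have $\clk_j=H^2(\D)\otimes\cle_j$ with $\cle_j=\ker V_j^*$. Here $V_j$ acts as $S\otimes I$ and the other entries act as commuting unitaries on $\cle_j$. If $\nu_j$ is a scalar spectral measure of these unitaries, we may take $\mu_j=\leb\times\nu_j$, with $\leb$ in the $j$th variable.

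\begin{Theorem}\label{exact}
If $V$ is doubly commuting and all the $\Delta_V^{ij}$ vanish, then
\[
\kappa(V)=\sqrt{\max\{1,d(V)\}}.
\]
\end{Theorem}

\begin{proof}
Write $d=d(V)$.

\textit{Upper bound.} Replace $V$ by $V^{(\infty)}$, which does not change $d$. Let $A:\clq\to\clk$ be an admissible contraction. For $j\geq1$ put $W_j=\prod_{i\ne j}V_i$. This isometry is unitary on $\clk_0\oplus\clk_j$ and pure on the complement, so
\[
\|(E_0+E_j)x\|=\lim_{r\to\infty}\|W_j^{*r}x\|\qquad(x\in\clk).
\]
It follows that $(E_0+E_j)q\mapsto(E_0+E_j)Aq$ defines a contraction that is admissible for $V|_{\clk_0\oplus\clk_j}$. By Lemma~\ref{oneshift} it extends to a contraction $B_j$ on $\clk_0\oplus\clk_j$ that commutes with all the $V_i^*$. The operator $B_j^*$ preserves $\bigcap_rV_j^r(\clk_0\oplus\clk_j)=\clk_0$. Thus
\[
B_j(u,x)=(a_ju,\ b_ju+c_jx)\qquad(u\in\clk_0,\ x\in\clk_j).
\]
Each $a_j$ commutes with the unitaries $V_i|_{\clk_0}$ and satisfies $a_jE_0q=E_0Aq$. So the $a_j$ agree on the reducing subspace $\clr$ generated by $E_0\clq$. After replacing $B_j$ by $B_j(P_\clr\oplus I)$, we may assume that they all equal one operator $a$.

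Let $F_j$ be the spectral projection of $V|_{\clk_0}$ for the set where the density of $\mu_j$ with respect to $\mu_0$ is positive. By the definition of $d$, we have $\sum_jF_j\le dI$. The operator $b_j^*:\clk_j\to\clk_0$ extends to an intertwiner of the unitary extensions. The vectors in its range therefore have spectral measures that are absolutely continuous with respect to $\mu_j$, and so $b_j=b_jF_j$. Put $D=(I-a^*a)^{1/2}$, which commutes with $F_j$. Applying the contraction $B_j$ to $(F_ju,x)$ gives
\[
\|b_ju+c_jx\|^2\le\|F_jDu\|^2+\|x\|^2 .
\]
Define
\[
B(u,x_1,\dots,x_n)=(au,\ b_1u+c_1x_1,\ \dots,\ b_nu+c_nx_n).
\]
Then $B$ extends $A$, commutes with all the $V_i^*$, and satisfies
\[
\|B(u,x_1,\dots,x_n)\|^2\le\|au\|^2+d\|Du\|^2+\sum_j\|x_j\|^2 .
\]
Hence $\|B\|^2\le\max\{1,d\}$.

\textit{Lower bound.} We may assume that $d\ge2$ and that a non-zero positive measure $\mu$ is absolutely continuous with respect to $\mu_0,\mu_1,\dots,\mu_d$. We first realize parts of $\clk_0,\dots,\clk_d$ inside one function space.

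Let $\Av_j$ average a measure over the rotations of the $j$th variable. This operation preserves absolute continuity. For $1\le j\le d$, write $\mu=\varphi\,(\leb\times\nu_j)$. Then $\Av_j\mu$ has density $\int\varphi\,d\leb(z_j)$, and $\varphi=0$ almost everywhere on the set where this vanishes. So $\mu\ll\Av_j\mu$. Iterating, we find that
\[
\mu\ll\lambda:=\Av_1\cdots\Av_d\,\mu=\leb^d\times\nu,
\]
where $\nu$ is the marginal of $\mu$ in the last $n-d$ variables. Let $\Sigma$ and $\Sigma_j$ be the sets where the densities of $\mu$ and of $\mu_j$ with respect to $\lambda$ are positive. Then $\lambda(\Sigma)>0$, and we may choose $\Sigma_j$ to be invariant under the rotations of $z_j$, with $\Sigma\subseteq\Sigma_j$.

Let $\clg=L^2(\lambda)$. For $1\le j\le d$, let $P_j$ be the projection onto the functions whose frequencies in $z_j$ are non-negative. It commutes with multiplication by $\chi_{\Sigma_j}$. Put
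\[
\clg_0=\chi_\Sigma\clg,\qquad\clg_j=\chi_{\Sigma_j}P_j\clg\quad(1\le j\le d).
\]
The coordinate multiplications on $\clg_j$ are unitarily equivalent to a direct summand of $V|_{\clk_j}$, for $0\le j\le d$. So Lemma~\ref{reform}(ii) applies to
\[
\clk'=\bigoplus_{j=1}^d\clg_j,\qquad\clk''=\clg_0\oplus\bigoplus_{\substack{1\le j,k\le d\\ j\ne k}}\clg_j .
\]
Write the elements of $\clk''$ as $(v,(v_{jk}))$, with $v_{jk}\in\clg_j$. Fix $\epsilon>0$, and let $\clm\subseteq\clk''$ be the closed invariant subspace defined by
\begin{equation}\label{M}
\chi_\Sigma v_{jk}=\chi_\Sigma v_{kj}\quad(j\ne k),\qquad\epsilon v=\sum_{j<k}\chi_\Sigma v_{jk}.
\end{equation}
Put $\clq=\clk''\ominus\clm$. Define an intertwiner $Y_0:\clk'\to\clk''$ by $Y_0x=(\chi_\Sigma\sum_jx_j,\,0)$, and let $Z=P_\clq Y_0$. We make three claims.

First, $\|Y_0\|\ge\sqrt d$. Indeed, put $h_N=(z_1\cdots z_d)^N\chi_\Sigma$ and $x_j=P_jh_N\in\clg_j$. Then $\|x_j-h_N\|\to0$ as $N\to\infty$, so $\|Y_0x\|^2/\|x\|^2\to d$.

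Second, $\|Z\|^2\le1+2d\epsilon^2$. Let $x\in\clk'$ and $s=\sum_jx_j\in\clg$. Let $R$ be the projection of $\clg$ onto the frequencies in $\Z^d$ that have at least two non-negative coordinates. The vectors $(I-R)x_j$ are mutually orthogonal, so $\|(I-R)s\|\le\|x\|$. Write $Rs$ as an orthogonal sum $\sum_{j<k}u_{jk}$ with $u_{jk}\in P_jP_k\clg$, and put $u_{kj}=u_{jk}$. The vector with $v=\chi_\Sigma Rs$ and $v_{jk}=\epsilon\chi_{\Sigma_j}u_{jk}$ lies in $\clm$. Hence
\[
\|Zx\|^2=\operatorname{dist}(Y_0x,\clm)^2\le\|(I-R)s\|^2+2\epsilon^2\|Rs\|^2\le(1+2d\epsilon^2)\|x\|^2 .
\]

Third, every intertwiner $Y:\clk'\to\clk''$ with $P_\clq Y=Z$ has the same $\clg_0$-component as $Y_0$. To see this, let $x\in\clg_l$ and write $(Y-Y_0)x=(v,(v_{jk}))\in\clm$. If $j\ne l$, then multiplication by $z_j$ is unitary on $\clg_l$ and is a shift on $\clg_j$. So there is no non-zero intertwiner from $\clg_l$ to $\clg_j$, and $v_{jk}=0$. In each pair $j<k$ at least one index differs from $l$. Therefore \eqref{M} gives $\chi_\Sigma v_{jk}=0$ for all pairs, and then $v=0$.

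By Lemma~\ref{reform}(ii) and the three claims, $\sqrt d\le\kappa(V)(1+2d\epsilon^2)^{1/2}$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The operator $\Delta_T^{ij}$ is the compression to $\clh$ of the projection $\Delta_V^{ij}$. If $\Delta_T^{ij}\neq0$, then Proposition~\ref{infinite} applies. If $\Delta_T^{ij}=0$, then $\Delta_V^{ij}$ annihilates $\clh$. It also annihilates the ranges of $V_i$ and $V_j$, and it commutes with the other $V_k$. By minimality it is zero. So the formula follows from Theorem~\ref{exact}.

For $h\in\clh$ we have $\|E_0h\|=\lim_r\|(T_1\cdots T_n)^{*r}h\|$. If the product is pure, then $E_0=0$ by minimality, and $d(V)=0$.

Finally, suppose that $I-T_jT_j^*$ has finite rank. Then $P_{\cle_j}\clh$ is finite dimensional and invariant under the unitaries $V_i^*|_{\cle_j}$, $i\ne j$, so it reduces them. The vector $P_{\cle_j}V^\alpha h$ is $0$ if $\alpha_j>0$, and is $V^\alpha P_{\cle_j}h$ otherwise. By minimality $\cle_j=P_{\cle_j}\clh$. Hence $\nu_j$ is finitely supported, and $\mu_j\perp\mu_i$ for all $i\in\{1,\dots,n\}\setminus\{j\}$. If this happens for all but at most one $j$, then $d(V)\le1$.
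\end{proof}

The last step, from lifting to dilation, is the same as in \cite{DP}.

\begin{Corollary}\label{dilation}
Let $V$ be any isometric co-extension of $T$, and let $X\in\{T\}'$ satisfy $\|X\|\le1/\kappa(V)$. Then $(T,X)$ has an isometric dilation. In particular, this holds if all the $\Delta_T^{ij}$ vanish and $\|X\|\le1/\sqrt n$.
\end{Corollary}

\begin{proof}
The operator $X$ has a contractive lift $Y\in\{V\}'$. Let $\hat Y$ be the minimal isometric dilation of $Y$. For $r\ge s$ and $x,y\in\clk$,
\[
\la\hat Y^rV_ix,\hat Y^sV_iy\ra=\la Y^{r-s}V_ix,V_iy\ra=\la Y^{r-s}x,y\ra=\la\hat Y^rx,\hat Y^sy\ra .
\]
So $\hat V_i(\hat Y^rx)=\hat Y^rV_ix$ defines commuting isometries that commute with $\hat Y$. The tuple $(\hat V,\hat Y)$ dilates $(V,Y)$, and hence $(T,X)$. The last assertion follows from Theorem~\ref{B}.
\end{proof}

\section{Commutant lifting for BCL tuples of finite multiplicity}\label{Sec5}

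In this section $V$ is a BCL tuple of finite multiplicity. By \cite{BCL} we may write $V_i=M_{\Phi_i}$ on $H^2(\D)\otimes\C^N$, where the $\Phi_i$ are commuting matrix polynomials that are unitary on $\T$ and have product $tI$. A reducing subspace for $V$ reduces the shift $V_1\cdots V_n$. Hence $V$ is a finite direct sum of irreducible BCL tuples. For $\lambda\in\C^n$ put
\[
\cln_\lambda=\bigcap_i\ker(V_i-\lambda_i)^* .
\]

\begin{Lemma}\label{eigen}
The spaces $\cln_\lambda$ span a dense subspace of $\clk$. If $V$ is a Sarason tuple, then every closed subspace of $\cln_\lambda$ has the form $\clr\cap\cln_\lambda$ for some reducing subspace $\clr$.
\end{Lemma}

\begin{proof}
Let $q_i(t,x)$ be the product of the distinct irreducible factors of the polynomial $\det(x-\Phi_i(t))$, each taken monic in $x$. For $t\in\T$ the matrix $\Phi_i(t)$ is normal, so $q_i(t,\Phi_i(t))=0$. This identity then holds for all $t$. For all but finitely many $t$, every $q_i(t,\cdot)$ has simple roots, and so the $\Phi_i(t)^*$ are simultaneously diagonalizable. If $s_t$ is the Szeg\H o kernel at $t\in\D$, then $V_i^*(s_t\otimes\eta)=s_t\otimes\Phi_i(t)^*\eta$. This proves the first assertion.

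For the second, the projection of $\cln_\lambda$ onto the given subspace is admissible. It therefore equals $Y^*|_{\cln_\lambda}$ for a contraction $Y\in\{V\}'$. The space $\clr=\ker(I-Y)=\ker(I-Y^*)$ reduces $V$ and has the required intersection.
\end{proof}

\begin{Proposition}\label{irreducible}
If $V$ is an irreducible Sarason tuple, then $V\cong\theta(S)$ for an embedded disc $\theta$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{eigen}, $\dim\cln_\lambda\le1$ for all $\lambda$. Choose a countable set $\Lambda$ and unit vectors $k_\lambda\in\cln_\lambda$, $\lambda\in\Lambda$, with dense span. Each $k_\lambda$ is an eigenvector of $Y^*$ for every $Y\in\{V\}'$. Fix $\lambda_0\in\Lambda$ and put $\clm=k_{\lambda_0}^\perp$. Then $\clm\otimes\ell^2$ is invariant under $\{V^{(\infty)}\}'$, so $G=P_\clm$ satisfies \eqref{dominant}. Proposition~\ref{separation} gives $P_\clm\in\clc_1(V)$.

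Hence there is a sequence of polynomial rows $\Psi_r$ such that
\[
\Psi_r(\lambda)\Psi_r(\mu)^*\la k_\mu,k_\lambda\ra=\la\Psi_r(V)\Psi_r(V)^*k_\mu,k_\lambda\ra\longrightarrow\la P_\clm k_\mu,k_\lambda\ra\qquad(\lambda,\mu\in\Lambda).
\]
Taking $\lambda=\mu$ shows that the positive kernels $\Psi_r(\lambda)\Psi_r(\mu)^*$ are pointwise bounded. A subsequence converges to a positive kernel $\la b_\mu,b_\lambda\ra$, with the $b_\lambda$ in some Hilbert space $\clf$. It follows that $\Theta^*k_\lambda=k_\lambda\otimes b_\lambda$ defines an operator $\Theta:\clk\otimes\clf\to\clk$ with
\[
\Theta\Theta^*=P_\clm,\qquad\Theta(V_i\otimes I)=V_i\Theta .
\]
Thus $\Theta$ is a partial isometry with invariant kernel. Its initial space $\{y:\|\Theta y\|=\|y\|\}$ is also invariant, because the $V_i$ are isometries. So the initial space is reducing, and by irreducibility it equals $\clk\otimes\clf_0$ for some $\clf_0\subseteq\clf$. Therefore $V|_\clm\cong V\otimes I_{\clf_0}$. Since $\clm$ has finite codimension, the product of the $V_i$ has the same Fredholm index $-N$ on $\clm$ as on $\clk$. Hence $\dim\clf_0=1$, and there is an isometry $W\in\{V\}'$ with range $\clm$.

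Write $W^*k_\lambda=\bar\beta_\lambda k_\lambda$. If $|\beta_\lambda|=1$, then $\ker(W-\beta_\lambda)=\ker(W-\beta_\lambda)^*$ is a non-zero reducing subspace for $V$. This would make $W$ a scalar, which it is not. So $|\beta_\lambda|<1$ for all $\lambda\in\Lambda$, and $W$ is a shift of multiplicity one. Identifying $W$ with $S$, we get $V_i=\theta_i(S)$ for inner functions $\theta_i$. These are finite Blaschke products because the multiplicity is finite.

If $\theta(t)=\theta(t')$ with $t\ne t'$, then $\cln_{\theta(t)}$ contains $s_t$ and $s_{t'}$. If $\theta'(t)=0$, then it contains $s_t$ and $\partial s_t/\partial\bar t$. Both are impossible, so $\theta$ is an embedded disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $V$ be a Sarason tuple. By Lemma~\ref{reform} and Proposition~\ref{irreducible}, each irreducible summand has the form $\theta(S)$ for an embedded disc $\theta$. For equivalent summands we use the same $\theta$. Suppose that the discs of two inequivalent summands meet at $\lambda$, and let $k$ and $k'$ be corresponding eigenvectors. The direct sum of these two summands is a Sarason tuple. By Lemma~\ref{eigen} it has a reducing subspace that contains $k+k'$ but not $k$. However, by Schur's lemma its only non-trivial reducing subspaces are the two summands. This contradiction proves necessity.

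For the converse, combine the distinct discs into one injective immersion $\theta$, defined on a finite disjoint union $\Omega$ of copies of $\D$. Let $\mathfrak A$ be the weak$^*$ closure in $H^\infty(\Omega)$ of the polynomials in $\theta$. We claim that $\mathfrak A=H^\infty(\Omega)$.

The map $\beta=\theta_1\cdots\theta_n$ is a non-constant finite Blaschke product on each component, and $h\circ\beta\in\mathfrak A$ for all $h\in H^\infty(\D)$. Choose a regular value $s_0\in\D$ of $\beta$, and a linear combination $\ell$ of the $\theta_i$ that separates the points of $\beta^{-1}(s_0)$. For $y\in H^\infty(\Omega)$ and regular values $s\in\D$, write
\[
\sum_{t'\in\beta^{-1}(s)}y(t')\prod_{t''\in\beta^{-1}(s)\setminus\{t'\}}\big(x-\ell(t'')\big)=\sum_kh_k(s)x^k .
\]
The $h_k$ are bounded and analytic off a finite set, so they belong to $H^\infty(\D)$. Substituting $s=\beta(t)$ and $x=\ell(t)$ gives $\delta y\in\mathfrak A$, where
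\[
\delta(t)=\prod_{t''\in\beta^{-1}(\beta(t))\setminus\{t\}}\big(\ell(t)-\ell(t'')\big).
\]
On each component $\delta$ is a bounded rational function, and it is non-zero at the points over $s_0$. Its inner factor $b$ is therefore a finite Blaschke product on each component, and $bH^\infty(\Omega)\subseteq\mathfrak A$. Since $\theta$ is an injective immersion, polynomials in $\theta$ realize arbitrary finite jets at the finitely many zeros of $b$. This proves the claim.

Now let $A$ be admissible for $V^{(\infty)}$. Its graph is invariant under the adjoints of the polynomials in $V^{(\infty)}\oplus V^{(\infty)}$. By the claim it is invariant under the adjoints of all multiplications by functions in $H^\infty(\Omega)$. So $A$ splits as a direct sum over the components of $\Omega$, and each summand is admissible for $S\otimes I_{\ell^2}$. Extend each summand by Theorem~\ref{classical}. The direct sum of these extensions commutes with every $(V_i^{(\infty)})^*$ and has norm $\|A\|$.
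\end{proof}

\section{Examples}\label{Sec6}

The first example completes the proof of Theorem~\ref{C}. It shows that the loss of $\sqrt n$ cannot be avoided by choosing another co-extension.

\begin{Example}\label{sharp}
Let $n\ge2$. In $L^2(\T^n)$, let $\clk_j$ be the closed span of the monomials $z^\alpha$ with $\alpha_j\ge0$, and let $P_j$ be the projection onto it. Let $\cld$ be the closed span of the $z^\alpha$ for which at most one $\alpha_j$ is non-negative. Then
\[
\clh=\clk_1\oplus\dots\oplus\clk_n\oplus\cld
\]
is co-invariant for the coordinate multiplications on the external direct sum $\clk_1\oplus\dots\oplus\clk_n\oplus L^2(\T^n)$. Let $T$ be their compression to $\clh$. All the $\Delta_T^{ij}$ vanish. Define $X\in\{T\}'$ by
\[
X^*(x_1,\dots,x_n,u)=(P_1u,\dots,P_nu,0).
\]
For $u\in\cld$ the vectors $P_ju$ are mutually orthogonal in $L^2(\T^n)$, so $\|X\|=1$.

Let $W$ be any isometric co-extension of $T$, and let $Y\in\{W\}'$ be a lift of $X$. Put $\hat W_j=\prod_{i\ne j}W_i$ and $u=\bar z_1\cdots\bar z_n\in\cld$. Write $f_j$ for the monomial $z_ju$ regarded as an element of $\cld$, and $x_j$ for the same monomial regarded as an element of $\clk_j$. Since $W_j^*f_j=u$ and both vectors have norm one, $W_ju=f_j$. So the unit vector $\eta=W_1\cdots W_nu$ equals $\hat W_jf_j$ for every $j$. Since $T$ is isometric on $\clk_j$, the vector $\hat W_jx_j$ is the constant function $1\in\clk_j$. So $\xi=\sum_j\hat W_jx_j$ has norm $\sqrt n$. Finally,
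\[
\la Y\xi,\eta\ra=\sum_j\la\hat W_jYx_j,\hat W_jf_j\ra=\sum_j\la x_j,X^*f_j\ra=n .
\]
Thus $\|Y\|\ge\sqrt n$.

If $(T,cX)$ has an isometric dilation, then it has an isometric co-extension, whose last entry is a lift of $cX$ of norm one. Together with Corollary~\ref{dilation}, this shows that $(T,cX)$ has an isometric dilation if and only if $|c|\le1/\sqrt n$. In particular, the lifting theorem and the dilation theorem of \cite{DP} both fail without purity, already for $n=2$.

By Theorem~\ref{exact}, the coordinate multiplications on $\clk_1\oplus\dots\oplus\clk_d\oplus L^2(\T^n)$ have lifting constant $\sqrt d$ for $1\le d\le n$. So all the values allowed by Theorem~\ref{B} occur.
\end{Example}

\begin{Example}
For $0<|a|<1$ put
\[
\theta(t)=\Big(t^2,\ t\,\frac{t-a}{1-\bar at}\Big).
\]
The equation $\theta(t)=\theta(-t)$ forces $t=0$ or $\bar at^2=a$, and $\theta_2'(0)\ne0$. So $\theta$ is an embedded disc, and $\theta(S)$ is a Sarason pair. Both entries are shifts, so by Proposition~\ref{infinite} the pair is not doubly commuting. On the other hand, $(S^2,S^3)$ is not a Sarason pair, because its disc has a cusp.

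For a finite Blaschke product $\phi$ other than the identity, Theorem~\ref{D} shows that $(S,S)\oplus(S,\phi(S))$ is a Sarason pair if and only if $\phi$ has no fixed point in $\D$. In particular, a direct sum of two Sarason tuples need not be a Sarason tuple.
\end{Example}

\end{document}
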